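\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\V}{\mathcal V}
\newcommand{\K}{\mathcal K}
\newenvironment{pf}{\noindent\emph{Proof.} }{\hfill$\Box$\medskip}

\title{Poincar\'e Invariant Mechanical Systems and Dynkin Diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Braden and Byatt-Smith classified the Poincar\'e invariant systems of identical particles within the product ansatz of Ruijsenaars and Schneider. We extend the classification to arbitrary masses and arbitrary translation invariant meromorphic interactions, assuming only that each particle has a singular interaction with at least two others. The particles necessarily fall into species, and the interactions between species are governed by a Cartan matrix of finite or affine type. Every finite and every affine Dynkin diagram occurs. The systems classified previously are those whose diagram has one node. The rational models of finite type are shown to be explicitly solvable.
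\end{abstract}

\noindent\textbf{AMS Subject Classification}: 39B32, 30D05, 70H40, 17B67

\noindent\textbf{Key Words}: Relativistic Mechanics, Functional Equations, Cartan Matrices

\section{Introduction}

This letter concerns systems of $n$ particles on a line whose energy $H$, momentum $P$ and boost $B$ satisfy
\begin{equation}
\{H,B\}=P,\qquad \{P,B\}=H,\qquad \{H,P\}=0.
\label{poincare}
\end{equation}
We take $\{p_j,x_k\}=\delta_{jk}$ and
\begin{equation}
H=\sum_{j=1}^n m_j\cosh\frac{p_j}{m_j}\,V_j(x),\quad
P=\sum_{j=1}^n m_j\sinh\frac{p_j}{m_j}\,V_j(x),\quad
B=\sum_{j=1}^n m_jx_j .
\label{ansatz}
\end{equation}
The masses $m_j>0$ are arbitrary. The functions $W_j=m_jV_j^2$ are assumed to be nonzero, meromorphic on $\C^n$, and invariant under a common translation of the coordinates.

Ruijsenaars and Schneider \cite{RS} treated the case $m_j=1$, $W_j=\prod_{k\ne j}F(x_j-x_k)$, and found the solution $F=\wp+\gamma$. Braden and Byatt-Smith then discovered further solutions and classified this case.

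\begin{thm}[\cite{BBS,BSB}]
Let $n\ge3$, $m_j=1$ and $W_j=\prod_{k\neq j}F(x_j-x_k)$. Let $F$ be even and meromorphic, its real singularities being a double pole at the origin or double poles at the multiples of a real period. Then (\ref{poincare}) holds precisely when $F$ is a multiple of $\wp+\gamma$, or $n$ is even and $F$ is a multiple of
$$\sigma_\alpha\sigma_\beta/\sigma^2=\sqrt{(\wp-e_\alpha)(\wp-e_\beta)},\qquad\alpha\ne\beta.$$
Degenerations of these functions are included.
\end{thm}

Much less is known when the particles are not identical. The relativistic Toda chains \cite{R} are examples, and for three particles of equal mass one is led to a determinantal equation studied in \cite{BP,BBS0}. Our purpose is to give a classification for all $n$.

The first two relations of (\ref{poincare}) hold for any $V_j$, while
$$
-2\{H,P\}=\sum_j\partial_jW_j+\sum_{j\ne k}e^{p_j/m_j-p_k/m_k}
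\big(m_kV_j\,\partial_jV_k+m_jV_k\,\partial_kV_j\big).
$$
The momentum dependent terms vanish exactly when $m_j\partial_k\ln W_j+m_k\partial_j\ln W_k=0$ for $j\neq k$. For distinct $j,k,l$ the quantity $m_j\partial_k\partial_l\ln W_j$ is then antisymmetric in $j,k$ and symmetric in $k,l$, and so is zero. Hence $\partial_k\ln W_j$ depends only on $x_j-x_k$, and a product form is forced:
$$W_j=\prod_{k\ne j}F_{jk}(x_j-x_k),$$
with each $F_{jk}$ meromorphic on $\C$. Poincar\'e invariance is now equivalent to the two equations
\begin{gather}
m_j\frac{F_{jk}'(x)}{F_{jk}(x)}=-m_k\frac{F_{kj}'(-x)}{F_{kj}(-x)},\label{recip}\\
\sum_{j=1}^n\partial_j\prod_{k\ne j}F_{jk}(x_j-x_k)=0.\label{functional}
\end{gather}

To state the solution we need some notation. Call the system a \emph{mixture} if the particles are divided into species $a=1,\dots,r$, with $d_a$ particles of mass $m_a$ in species $a$, and
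$$W_j=g_a\prod_{k\ne j}F_{ak}(x_j-x_k)\qquad (j\in a).$$
Here $g_a\ne0$ is a constant, and a particle label $k$ standing in place of a species label denotes the species of $k$. The species that will occur are of three types. Each has a period group $\Lambda_a$, and a function $F_{aa}$ to which we attach an integer $C_{aa}$:
$$
\renewcommand{\arraystretch}{2.1}
\begin{array}{l|c|ccc}
\text{type}&\Lambda_a&C_{aa}=2&C_{aa}=1&C_{aa}=0\\ \hline
\text{rational}&\{0\}&\dfrac1{x^2}&&\dfrac1{x^2}+\gamma_a\\
\text{hyperbolic}&\dfrac{i\pi}{\nu_a}\Z&\dfrac{\nu_a^2}{\sinh^2\nu_ax}&
\dfrac{\nu_a^2\cosh\nu_ax}{\sinh^2\nu_ax}&\dfrac{\nu_a^2}{\sinh^2\nu_ax}+\gamma_a\\
\text{elliptic}&\text{a lattice}&&&\wp+\gamma_a\ \text{ or }\ \dfrac{\sigma_\alpha\sigma_\beta}{\sigma^2}
\end{array}
$$
The parameters are complex, and $\gamma_a\ne0$ in the first two rows. For $b\ne a$ we take
\begin{equation}
F_{ab}(x)=e^{\kappa_{ab}x}\prod_{i=1}^{-C_{ab}}[x-\eta_{ab}^i]_a ,\qquad C_{ab}\in\{0,-1,-2,\dots\},
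\label{cross}
\end{equation}
where $[x]_a=x$ for a rational species, $[x]_a=\sinh\nu_ax$ for a hyperbolic one, and $C_{ab}=0$ if $a$ is elliptic. With $\kappa_{aa}=\eta_{aa}=0$, put
$$
\mu_a=\sum_bC_{ab}d_b,\qquad \kappa_a=\sum_b\kappa_{ab}d_b,\qquad
\eta_{ab}=\sum_i\eta^i_{ab},\qquad X_a=\sum_{j\in a}x_j .
$$
The main result of this letter is the following.

\begin{thm}\label{main}
Suppose that for each $j$ at least two of the functions $F_{jk}$ have a pole. Then (\ref{poincare}) holds if and only if, after constant shifts of the $x_j$, the system is a mixture with all $d_a\ge3$ and with the following properties.
\begin{enumerate}
\item[(a)] The $F_{aa}$ are taken from the table. The $F_{ab}$ have the form (\ref{cross}) and obey (\ref{recip}).
\item[(b)] Every species has $\mu_a\ge0$. A rational or elliptic species has $\kappa_a=0$, and a hyperbolic one has $\kappa_a/\nu_a\in\{-\mu_a,-\mu_a+2,\dots,\mu_a\}$. If $F_{aa}=\sigma_\alpha\sigma_\beta/\sigma^2$ then $d_a$ is even.
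\item[(c)] $\sum_aR_a=0$, where $R_a=0$ for an elliptic species and $R_a$ is otherwise given by (\ref{Rrat}) or (\ref{Rhyp}).
\end{enumerate}
\end{thm}
For a rational species
\begin{equation}
R_a=g_a\,e^{-\sum_b\kappa_{ab}X_b}\times
\begin{cases}
0,&\mu_a\ge2,\\
1,&\mu_a=1,\\
\sum_b(C_{ab}X_b-d_b\eta_{ab}),&\mu_a=0.
\end{cases}
\label{Rrat}
\end{equation}
For a hyperbolic species and $\epsilon=\pm$, write $F_{ab}(x)\sim f^\epsilon_{ab}\,e^{\lambda^\epsilon_{ab}x}$ as $\epsilon\nu_ax\to+\infty$, so that $\lambda_{ab}^\epsilon=\kappa_{ab}-\epsilon\nu_aC_{ab}$. Then
\begin{equation}
R_a=\frac{g_a}{2\nu_a}\sum_{\epsilon:\ \kappa_a=\epsilon\mu_a\nu_a}\epsilon\,
\prod_b(f^\epsilon_{ab})^{d_b}\,e^{-\lambda^\epsilon_{ab}X_b}.
\label{Rhyp}
\end{equation}
Thus (c) is a finite homogeneous linear system for the couplings $g_a$, and it is often empty.

For $r=1$ we recover the list of Theorem 1, with no condition on the real axis (as anticipated in \cite{BSB}). The substance of Theorem \ref{main} lies in the case $r>1$. There the inequalities $\mu_a\ge0$ force $C$ to be of finite or affine type, as Section 3 explains. For example, the diagram $A_2$ with $d_1=d_2=4$ gives the Poincar\'e invariant Hamiltonian
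$$
H=\sum_{j=1}^4\cosh p_j\,\frac{\prod_k\cosh^{1/2}(x_j-y_k)}{\prod_{k\ne j}|\sinh(x_j-x_k)|}
+\sum_{j=1}^4\cosh q_j\,\frac{\prod_k\cosh^{1/2}(y_j-x_k)}{\prod_{k\ne j}|\sinh(y_j-y_k)|},
$$
where $q_j$ is conjugate to $y_j$.

The sufficiency of (a)--(c) is a residue calculation. Set
$$\Pi_a(z)=g_a\prod_{k=1}^nF_{ak}(z-x_k).$$
Since $F_{aa}(x)=x^{-2}+O(1)$, the residue of $\Pi_a$ at $z=x_j$, $j\in a$, is $\partial_jW_j$. By (b), $\Pi_a$ is $\Lambda_a$-periodic, and it has no other poles modulo $\Lambda_a$. In the elliptic case the residues sum to zero. In the rational case their sum is the coefficient of $1/z$ at infinity, which is (\ref{Rrat}). In the hyperbolic case (b) makes $\Pi_a$ bounded at both ends of a period strip. The sum is then $1/2\nu_a$ times the difference of the two limits, which is (\ref{Rhyp}). In every case
\begin{equation}
R_a=\sum_{j\in a}\partial_jW_j,
\label{Rdef}
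\end{equation}
and so (c) is equation (\ref{functional}).

Products of this shape, with a Cartan matrix given in advance, are familiar in representation theory. They appear in the symplectic geometry of monopole spaces \cite{FKMM}, in the representations of Yangians found by Gerasimov, Kharchev, Lebedev and Oblezin \cite{GKLO}, and in their multiplicative versions \cite{FT}. The calculation just made is essentially the classical limit of the one used in \cite{GKLO,FT} for the commutator of raising and lowering operators. Recently Arutyunov and Hardi \cite{AH} have related the cyclic diagrams to spin Ruijsenaars--Schneider models. The new part of Theorem \ref{main} is the converse: Poincar\'e invariance produces the Cartan matrix and permits nothing else. We prove this next.

\section{The Functional Equation}

Throughout this section (\ref{recip}), (\ref{functional}) and the hypothesis of Theorem \ref{main} are in force. We first find the species, then the form of the functions, and finally the bounds on their growth.

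\begin{lem}\label{species}
After constant shifts of the $x_j$ the system is a mixture with all $d_a\ge3$. The function $F_{aa}=x^{-2}+O(1)$ is even, and its poles form a discrete group $\Lambda_a$. The $F_{ab}$ with $b\ne a$ are entire. Translation by $\omega\in\Lambda_a$ multiplies each $F_{ab}$ by a constant, multiplies $F_{aa}$ by $\chi(\omega)=\pm1$, and leaves $\Pi_a$ unchanged.
\end{lem}

\begin{pf}
Suppose $F=F_{12}$ has a pole of order $s$ at $\omega$. At a generic point of the hyperplane $x_1-x_2=\omega$ only the terms $j=1,2$ of (\ref{functional}) can be singular. Hence $F_{21}$ has a pole of order $s$ at $-\omega$. Taking residues in (\ref{recip}) gives $m_1=m_2$, and then $F_{21}(-x)\propto F(x)$. We may therefore write $W_j=F(x_1-x_2)A_j(x_j)$ for $j=1,2$, where $A_j(z)\propto\prod_{k\ge3}F_{jk}(z-x_k)$. The sum
$$F'(x_1-x_2)\,[A_1(x_1)-A_2(x_2)]+F(x_1-x_2)\,[A_1'(x_1)+A_2'(x_2)]$$
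must be regular on the hyperplane. Its two leading coefficients give
\begin{equation}
A_1(z+\omega)=A_2(z),\qquad (2-s)A_2'(z)=0 .
\label{twins}
\end{equation}
By hypothesis $A_2$ has a pole, so $s=2$. The first equation holds identically in $x_3,\dots,x_n$, whence
\begin{equation}
F_{1k}(z+\omega)\propto F_{2k}(z)\qquad(k\ge3).
\label{prop}
\end{equation}

It follows that ``$j=k$ or $F_{jk}$ has a pole'' is an equivalence relation. Its classes are the species, and each has at least three members. Choose a particle $j_0$ in each species and shift the other members $k$ so that $F_{j_0k}$ has a pole at $0$. By (\ref{prop}), $F_{jk}$ then has a pole at $0$ for any two members $j,k$. Applying (\ref{prop}) with $\omega=0$, and then (\ref{recip}), gives $F_{jl}\propto F_{kl}$ and $F_{lj}\propto F_{lk}$ for all $l\ne j,k$. Up to a constant factor, $F_{jk}$ thus depends only on the species of $j$ and $k$. (Inside a species this uses a third member: $F_{12}\propto F_{32}\propto F_{31}\propto F_{21}$.)

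Since $F_{aa}(-x)\propto F_{aa}(x)$ and the pole at $0$ is double, $F_{aa}$ is even, and we normalise it as stated. By (\ref{twins}) with $\omega=0$, the remaining constant in $W_j$ depends only on the species of $j$.

Finally take $1,2,3\in a$ and let $\omega$ be any pole of $F_{aa}$. By (\ref{prop}), translation by $\omega$ multiplies every $F_{ab}$ by a constant, the case $b=a$ included. The poles of the even function $F_{aa}$ therefore form a group, and its multiplier satisfies $\chi(\omega)=\chi(-\omega)=\pm1$. By (\ref{twins}), $\Pi_a(z)=A_1(z)F_{aa}(z-x_1)F_{aa}(z-x_2)$ is periodic.
\end{pf}

From now on $R_a$ is defined by (\ref{Rdef}), so that $\sum_aR_a=0$. We call $a$ rational, hyperbolic or elliptic according as $\Lambda_a$ has rank $0$, $1$ or $2$.

The elliptic species can be dealt with at once. For $b\ne a$ the function $F_{ab}'/F_{ab}$ is elliptic, and any pole of it is simple with positive residue. It is therefore a constant $\kappa_{ab}$. By Liouville's theorem $F_{aa}=\wp+\gamma_a$ if $\chi$ is trivial, while the three nontrivial characters $\chi$ give the three functions $\sigma_\alpha\sigma_\beta/\sigma^2$. Periodicity of $\Pi_a$ means $\chi(\omega)^{d_a}e^{\kappa_a\omega}=1$ on a lattice, so $\kappa_a=0$ and $\chi^{d_a}=1$. This proves (a) and (b) for these species, and gives $R_a=0$.

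For the other species there is no a priori control of growth. We obtain it from a classical theorem of Briot, Bouquet and Weierstrass (see \cite{ELN}): \emph{if $u$ is meromorphic on $\C$ and $u,u'$ are algebraically dependent over $\C$, then $u$ is rational, rational in some $e^{cz}$, or elliptic.} The device of comparing spaces of functions up to finite dimensional errors is borrowed from Tate \cite{T}.

\begin{lem}\label{growth}
Let $a$ be rational or hyperbolic. Up to a constant factor, each $F_{ab}$ with $b\neq a$ has the form (\ref{cross}), and
$$F_{aa}(x)\propto[x]_a^{-2}\prod_{i=1}^{2-C_{aa}}[x-\theta_i]_a$$
for some integer $C_{aa}\le2$ and constants $\theta_i$.
\end{lem}

\begin{pf}
Take $1,2\in a$ and fix generic $x_3,\dots,x_n$. Put $z=x_1$, $F=F_{aa}$ and $A(z)=g_a\prod_{k\ge3}F_{ak}(z-x_k)$. Let $\V$ be the linear span of $F,F',F'',\dots$; these functions have poles of orders $2,3,4,\dots$ at $0$. Equation (\ref{functional}) reads
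$$\partial_z\big[A(z)F(z-x_2)\big]=-\partial_2\big[A(x_2)F(z-x_2)\big]-\sum_{k\ge3}\partial_kW_k .$$
As a function of $z$, the last sum lies in the span $E_0$ of the $F_{k1}(x_k-z)$ and $F_{k1}'(x_k-z)$, $k\ge3$. Differentiating repeatedly in $x_2$ at $x_2=0$ shows that $(A\V)'\subset\V+E_0$. Because $\V=\V'+\C F$, integration shows that $A$ belongs to the set
$$\K=\{u\text{ meromorphic on }\C:\ u\V\subset\V+E\text{ for some finite dimensional }E\}.$$
This set is a ring containing the constants. It is closed under differentiation, since $u'v=(uv)'-uv'$.

Let $0\ne u\in\K$, with $u\V\subset\V+E$. For large $N$ the space $u\V$ contains elements of every pole order greater than $N$ at $0$. The elements of $\V+E$ of pole order at most $N$ form a finite dimensional space $E_1$. By subtracting leading terms, any $v\in\V$ can be written
\begin{equation}
v=uv_1+e,\qquad v_1\in\V,\quad e\in E_1,
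\label{division}
\end{equation}
where the pole order of $uv_1$ does not exceed that of $v$. Dividing by $u$ shows that $1/u\in\K$.

Now choose $u=1/(A-A(0))\in\K$. This has a pole at $0$, so in (\ref{division}) the pole order of $v_1$ is less than that of $v$. Iteration shows that $\V$ lies in the $\C(u)$-span of $E_1$. Since $u'\in\K$, the conditions $(u')^iv\in\V$ for $0\le i\le\dim E_1$ define a subspace of finite codimension in $\V$. They therefore hold for some $v\ne0$. The $1+\dim E_1$ functions $(u')^iv$ are then linearly dependent over $\C(u)$, so $u$ and $u'$ are algebraically dependent. Hence $A$ is rational, rational in an exponential, or elliptic.

For generic $x_k$ no zero of one factor of $A$ meets a pole of another. As $d_a\ge3$, the poles of $A$ form a nonempty finite union of cosets of $\Lambda_a$. If $\Lambda_a=\{0\}$, then $A$ has no period and is rational. If $\Lambda_a$ has rank one, then $A$ is neither rational nor elliptic; being $\Lambda_a$-periodic, it is rational in $e^{2\nu_az}$.

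Every $F_{ab}$, including $F_{aa}$, occurs as a factor of $A$, and so has finitely many zeros modulo $\Lambda_a$. It is thus a product of the stated kind times $e^{h_b}$, with $h_b$ entire. The function $\exp\sum_{k\ge3}h_k(z-x_k)$ has no zeros or poles and is rational in $z$ or in $e^{\nu_az}$. Therefore $\sum_{k\ge3}h_k'(z-x_k)$ lies in the discrete set $\{0\}$ or $\nu_a\Z$ for a dense set of values of its arguments. By continuity it is constant in all of them, so each $h_b'$ is a constant $\kappa_{ab}$. Evenness of $F_{aa}$ gives $\kappa_{aa}=0$.
\end{pf}

We absorb the constant factors into $g_a$ and compute $R_a$, as yet without any bound on the degrees.

\emph{Rational species.} Let $1\in a$ and $z=x_1$. Then $W_1=e^{\kappa_az}\rho(z)$, where $\rho$ is rational and has a pole. The other terms of (\ref{functional}) are rational functions or exponential polynomials in $z$. If $\kappa_a\ne0$, the independence of exponentials over $\C(z)$ would make $\rho'+\kappa_a\rho$ a polynomial, which it is not. So $\kappa_a=0$, the function $\Pi_a$ is rational, and its residue at infinity gives
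\begin{equation}
R_a=e^{-\sum_b\kappa_{ab}X_b}\,\rho_a(x),\qquad \rho_a\text{ a polynomial}.
\label{Rpoly}
\end{equation}

\emph{Hyperbolic species.} For $\mathrm{Re}(\epsilon\nu_az)$ large, expand
$$F_{ab}(z)=\sum_{i\ge0}f^\epsilon_{ab,i}\,e^{(\lambda^\epsilon_{ab}-2i\epsilon\nu_a)z},\qquad f^\epsilon_{ab,0}\ne0 .$$
The sum is finite when $b\neq a$. Periodicity of $\Pi_a$ says that
$$N_a^\epsilon=\tfrac12(\epsilon\kappa_a/\nu_a-\mu_a)$$
is an integer. Integrating round a period strip gives $R_a=(\Pi_a^+-\Pi_a^-)/2\nu_a$, where $\Pi_a^\epsilon$ is the constant term of $\Pi_a(z)$ at the end $\epsilon$:
\begin{equation}
\Pi_a^\epsilon=g_a\sum_{\substack{i_1+\dots+i_n=N_a^\epsilon\\ i_k\ge0}}\ \prod_{k=1}^n
f^\epsilon_{ak,i_k}\,e^{(2\epsilon\nu_ai_k-\lambda^\epsilon_{ak})x_k}.
\label{const}
\end{equation}

All the $R_a$ are thus exponential polynomials, and each term of one must be cancelled by terms of the others. The next two lemmas show that an extreme term cannot be cancelled.

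\begin{lem}\label{hyp}
Every hyperbolic species has $N_a^+\le0$ and $N_a^-\le0$.
\end{lem}

\begin{pf}
Put $\Delta_a=2|\nu_a|\max(N_a^+,N_a^-)$ and suppose some $\Delta_a$ is positive. Among the species with the largest $\Delta_a$, choose one for which $|\nu_aC_{aa}|/m_a$ is largest. Changing the sign of $\nu_a$ if necessary, we may assume $N=N_a^+\ge N_a^-$. Multiplying all coordinates by a number of modulus one, we may also assume $\nu_a>0$.

Take $1,2\in a$, and let $e^{\xi\cdot x}$ be the exponential in $\Pi_a^+$ with $i_1=N$. Thus
$$\xi_1=\nu_a(2N+C_{aa}),\qquad \xi_2=\nu_aC_{aa},\qquad \xi_k=-\lambda^+_{ak}\quad(k\notin a).$$
We have
\begin{equation}
\xi_1>\nu_a|C_{aa}| .
\label{ineq}
\end{equation}
This is clear if $C_{aa}\ge0$. Otherwise it follows from $2N\ge N_a^++N_a^-=-\mu_a\ge3|C_{aa}|$.

The exponents in the expansion of $F_{aa}$ at the end $\epsilon=-$ are at least $\nu_aC_{aa}$. By (\ref{ineq}), $e^{-\xi_1z}$ is absent from that expansion, and so $e^{\xi\cdot x}$ is absent from $\Pi_a^-$. The periodic function $e^{\xi_1z}F_{aa}(z)$ has residue $\xi_1$ at $0$. Integrating it round a period strip gives $f^+_{aa,N}=2\nu_a\xi_1\ne0$. Hence $e^{\xi\cdot x}$ has a nonzero coefficient in $R_a$, and it must also occur in some $R_b$ with $b\ne a$.

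Since $\xi_1\ne\xi_2$, (\ref{Rpoly}) shows that $b$ is hyperbolic. Let $e^{\xi\cdot x}$ occur in $\Pi_b^\epsilon$, with indices $i_1,\dots,i_n$ in (\ref{const}). Then
$$2\epsilon\nu_b(i_1-i_2)=\xi_1-\xi_2=\Delta_a .$$
So $\nu_b$ is real, and we may take it positive. It follows that
$$\Delta_a\le2\nu_b(i_1+i_2)\le2\nu_bN_b^\epsilon\le\Delta_b\le\Delta_a .$$
Therefore $\Delta_b=\Delta_a$, and $i_k=0$ for $k\in b$. Comparing the two expressions for $\xi_k$, $k\in b$, gives $|\lambda_{ab}^+|=\nu_b|C_{bb}|$.

On the other hand $-\xi_1$ is one of the exponents of the finite sum $F_{ba}$. These exponents are consequently real, and the least of them is $\lambda^-_{ba}$. Letting $x\to+\infty$ in (\ref{recip}) gives
$$m_a\lambda^+_{ab}=-m_b\lambda^-_{ba}\ge m_b\xi_1 .$$
With (\ref{ineq}) this yields $\nu_b|C_{bb}|/m_b>\nu_a|C_{aa}|/m_a$, contrary to the choice of $a$.
\end{pf}

\begin{lem}\label{rat}
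Every rational species has $\mu_a\ge0$.
\end{lem}

\begin{pf}
Put $t_a=C_{aa}-\mu_a-1$. For $j\in a$, the function $W_j$ is the exponential in (\ref{Rpoly}), which does not involve species $a$, times a rational function of degree $t_a+1$. So $\rho_a$ has total degree at most $t_a$. If $\mu_a\ge0$ then $t_a\le1$.

If $\mu_a<0$ then $t_a\ge2$ and $t_a>-C_{aa}$. Indeed $C_{aa}$ is even, because $F_{aa}$ is even. For $C_{aa}=2$ the claim is immediate. For $C_{aa}=0$ it follows from $-\mu_a\ge3$. For $C_{aa}\le-2$ it follows from $-\mu_a\ge3|C_{aa}|$.

Still assuming $\mu_a<0$, let $1\in a$ and $x_1\to\infty$, omitting the exponential factor. Then $\partial_1W_1$ is asymptotic to a nonzero constant times $x_1^{t_a}$, while the other terms of $R_a$ are $O(x_1^{-C_{aa}})$. Hence the monomial $x_1^{t_a}$ occurs in $\rho_a$.

Suppose such species exist. Among those with the largest value $t$ of $t_a$, choose one with the largest $d_a$. Its monomial $x_1^t$ must also occur in $\rho_b$ for some rational $b\ne a$. Then $t_b\ge t\ge2$, so that $\mu_b<0$, $t_b=t$ and $d_b\le d_a$. Moreover $-C_{ba}\ge t$, because $\rho_b$ has degree at most $-C_{ba}$ in $x_1$. The equation $t_b=t$ may be rearranged as
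$$
1=(d_b-1)(2-C_{bb})+(t-2)(d_a-1)+2(d_a-d_b)+(-C_{ba}-t)d_a+\sum_{c\ne a,b}(-C_{bc})d_c .
$$
Each term on the right is either zero or at least $2$, a contradiction.
\end{pf}

For a hyperbolic species $\mu_a=-N_a^+-N_a^-$ and $\kappa_a/\nu_a=N_a^+-N_a^-$. Lemmas \ref{hyp} and \ref{rat} therefore complete the proof of (b). Since $C_{ab}\le0$ for $b\ne a$, the inequality $\mu_a\ge0$ forces $C_{aa}\ge0$. The even functions allowed by Lemma \ref{growth} with $C_{aa}=0,1,2$ are those of the table, which gives (a). The residue calculation of the Introduction now gives (c), and Theorem \ref{main} is proved.

\section{Dynkin Diagrams}

Associate to a mixture the diagram whose nodes are the species, with $a\neq b$ joined when $C_{ab}\ne0$. By (\ref{recip}) the zeros of $F_{ab}$ are the negatives of those of $F_{ba}$. So $C_{ab}\ne0$ exactly when $C_{ba}\ne0$, and joined species are either both rational or both hyperbolic. A species with $C_{aa}=0$ is an isolated node, since $\mu_a\ge0$.

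We use Vinberg's theorem \cite[Theorem 4.3]{K}. Let $C$ be an indecomposable real matrix with nonpositive off-diagonal entries and a symmetric pattern of zeros, and suppose $Cd\ge0$ for some $d>0$. Then $C$ is either of \emph{finite type}, in which case it is invertible, or of \emph{affine type}, in which case it has corank one, $Cd=0$, and there is a positive left null vector. Integer matrices of these types with diagonal entries $2$ are the Cartan matrices of the simple and the affine Lie algebras \cite[Chapter 4]{K}. An entry $C_{aa}=1$ is pictured as a loop at $a$.

\begin{thm}\label{dynkin}
\begin{enumerate}
\item For every system in Theorem \ref{main}, each indecomposable block of $C$ is of finite or affine type.
\item Consider a mixture satisfying (a), with connected diagram, $r\ge3$ and all $\kappa_{ab}=0$. Then (b) and (c) hold in precisely the following cases:
\begin{itemize}
\item hyperbolic of finite type, with every $\mu_a$ positive and even and the $g_a$ arbitrary;
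\item rational of finite type, with every $\mu_a\ge1$ and $\sum_{a:\,\mu_a=1}g_a=0$;
\item rational of affine type, with $Cd=0$ and $g_a$ proportional to $m_ad_a$.
\end{itemize}
\item The Cartan matrix of every simple and every affine Lie algebra occurs, for infinitely many $n$. Each simple Lie algebra occurs with equal masses and with all $V_j$ positive at distinct real positions.
\end{enumerate}
\end{thm}

\begin{pf}
Part 1 follows from $\mu_a\ge0$.

For part 2 consider first the hyperbolic case, where (b) says that the $\mu_a$ are even and nonnegative. If $\mu_a>0$ then $R_a=0$. If $\mu_a=0$ then $R_a$ contains both exponentials $\exp(\pm\nu_a\sum_bC_{ab}X_b)$. These cannot be cancelled, since for $r\ge3$ no two rows of a matrix of finite or affine type are proportional.

In the rational case of finite type the rows of $C$ are independent. The linear terms in (\ref{Rrat}) must then be absent, and the constant terms give the stated condition.

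In the rational case of affine type every $\mu_a$ vanishes. Expanding (\ref{recip}) at infinity gives $m_aC_{ab}=m_bC_{ba}$ and $m_a\eta_{ab}=-m_b\eta_{ba}$. By the first relation $(m_ad_a)$ spans the left null space of $C$, so the linear terms cancel exactly when $g_a\propto m_ad_a$. By the second, the constant term $\sum_{a,b}d_ad_bm_a\eta_{ab}$ then vanishes.

For part 3 recall that these Cartan matrices are symmetrisable. In the affine case choose masses with $m_aC_{ab}=m_bC_{ba}$ and any integer null vector with all $d_a\ge3$, and set
$$W_j=m_ad_a\prod_{k\ne j}(x_j-x_k)^{-C_{ak}}\qquad(j\in a).$$
The preceding calculation, which does not need $r\ge3$, verifies (c). In the finite case take all masses equal, choose $\nu_a>0$ with $\nu_aC_{ab}=\nu_bC_{ba}$, and set
$$W_j=\prod_{k\in a,\ k\ne j}\frac{1}{\sinh^2\nu_a(x_j-x_k)}\ \prod_{k\notin a}\cosh\big(\nu_aC_{ak}(x_j-x_k)\big).$$
Up to a constant factor, $\cosh(\nu_aC_{ab}x)$ has the form (\ref{cross}) with $\kappa_{ab}=0$. As $C^{-1}$ has positive rational entries, infinitely many integer vectors $d$ with all $d_a\ge3$ make every $\mu_a$ positive and even. For these all the $R_a$ vanish.
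\end{pf}

The hypothesis of Theorem \ref{main} cannot be weakened to one pole for each particle. Take two species of equal mass with
$$d_1=4,\quad d_2=2,\qquad F_{11}=1+x^{-2},\quad F_{22}=x^{-2},\quad F_{12}=F_{21}=x,$$
the subscripts here labelling species. Residues at infinity give $R_1=g_1(2X_1-4X_2)$ and $R_2=g_2(2X_2-X_1)$. The system is thus Poincar\'e invariant when $g_2=2g_1$, although $\mu_1=-2$.

\section{Integrability}

We turn to the dynamics of the new models. Introduce the light-cone quantities
$$v_j^\pm=e^{\pm p_j/m_j}V_j,\qquad S_a^\pm=m_a\sum_{j\in a}v_j^\pm,\qquad S^\pm=\sum_aS_a^\pm=H\pm P .$$
For the rational models of finite type the motion can be found algebraically. The proof is suggested by the description of monopole spaces in terms of maps to a flag variety \cite{FKMM}, where the polynomials below are Pl\"ucker coordinates.

\begin{thm}
Consider a rational mixture in Theorem \ref{main} with $C$ of finite type and all $\kappa_{ab}=0$. Along the flow of $H$, and along that of $P$, the coefficients of
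$$Q_a(z)=\prod_{j\in a}(z-x_j)$$
are polynomials in time. Their degrees are bounded in terms of $C$ alone.
\end{thm}

\begin{pf}
Let $D_a=\{S_a^+,\,\cdot\,\}$. Here $F_{aa}=x^{-2}$, so for $j\in a$
$$D_ax_j=v_j^+,\qquad D_av_j^+=\sum_{k\in a,\ k\ne j}\frac{2v_j^+v_k^+}{x_j-x_k},$$
while $D_ax_k=0$ for $k\notin a$. These are Calogero's equations for the zeros of a linearly evolving polynomial \cite{C}. Indeed
$$\frac{D_a^2Q_a}{Q_a}=\sum_{\substack{j,k\in a\\ j\ne k}}\frac{v_j^+v_k^+}{(z-x_j)(z-x_k)}-\sum_{j\in a}\frac{D_av_j^+}{z-x_j}=0$$
by partial fractions. Thus
\begin{equation}
D_a^2Q_a=0,\qquad D_bQ_a=0\quad(b\ne a).
\label{weight}
\end{equation}

Let $k\in b\ne a$. Equation (\ref{recip}) gives $D_av_k^-=0$, and $v_k^+=W_k/(m_bv_k^-)$. Now $W_k$ depends on the particles of species $a$ only through $\prod_iQ_a(x_k-\eta^i_{ba})$. This is a product of $-C_{ba}$ factors, each annihilated by $D_a^2$. Hence $D_a^{1-C_{ba}}S_b^+=0$, and by the Jacobi identity
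$$(\mathrm{ad}\,D_a)^{1-C_{ba}}D_b=0 .$$
These are the Serre relations, which present a maximal nilpotent subalgebra $\mathfrak n$ of the semisimple Lie algebra with Cartan matrix $C^T$ \cite[Theorem 9.11]{K}.

Let $y_b$ be the generators of $\mathfrak n$. By (\ref{weight}), the $U(\mathfrak n)$-module generated by $Q_a$ is a quotient of $U(\mathfrak n)/\sum_bU(\mathfrak n)\,y_b^{1+\delta_{ab}}$. The latter is a fundamental representation \cite[Corollary 10.4]{K}. It is finite dimensional and graded by the number of generators. So there is an $M$, depending only on $C$, such that any product of $M+1$ of the $D_b$ annihilates $Q_a$.

In particular the $(M+1)$-th power of $\{S^+,\cdot\}$ annihilates $Q_a$. Reversing the momenta gives the same statement for $S^-$. These two derivations commute by Poincar\'e invariance. The $(2M+1)$-th power of any linear combination of them therefore annihilates $Q_a$.
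\end{pf}

Such simple behaviour is not to be expected when the $\kappa_{ab}$ are nonzero. For example, take $C=0$ and unit masses, with any antisymmetric matrix $(\kappa_{ab})$ annihilating $d$. Then $\{S_a^+,S_b^+\}=\kappa_{ab}S_a^+S_b^+$ and $\{S_a^+,S^-\}=R_a=0$, so that
$$\{H,S_a^+\}=\tfrac12\,S_a^+\sum_b\kappa_{ba}S_b^+ .$$
The light-cone momenta of the species thus obey a Lotka--Volterra system, and Poincar\'e invariance places no further restriction on its matrix.

\section{Conclusion}

We have classified the Poincar\'e invariant systems of the form (\ref{ansatz}) in which every particle has a singular interaction with at least two others. Neither the product form nor any permutation symmetry was assumed. Apart from exponential couplings, each system is assembled from models with one species and from models attached to finite or affine diagrams, and all Dynkin diagrams occur. The elliptic solutions of \cite{RS} and \cite{BBS} can be coupled to other species only through exponentials. The hyperbolic solution $\cosh x/\sinh^2x$ of \cite{BBS} appears as a node carrying a loop.

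Two questions are not settled here. The first is the classification when some particle has fewer than two singular interactions. This case contains the relativistic Toda chains and the example at the end of Section 3. The second is to decide which of the models with several species are Liouville integrable.

\end{document}
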